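\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{A martingale approach to the evolving\\ Bolthausen-Sznitman coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a population of $n$ individuals whose genealogy at every time is a Bolthausen-Sznitman coalescent. Schweinsberg proved functional limit theorems for the height of the evolving genealogical tree, for its total length, and for the number of ancestral lines. We give short proofs of all three theorems in the Skorohod topology. The genealogies at all times are read off from a single infinite coalescent. The harmonic sum of the number of blocks of this coalescent, suitably normalized, is a martingale both in time and in the sample size. Two applications of Doob's inequality then give one uniform estimate, from which the three theorems follow.
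\end{abstract}

\section{Introduction}

Suppose a population keeps a constant size $n$ while its members die and are replaced. The ancestral lines of those alive at a given time form a tree, and this tree changes as time passes. Two basic statistics of the tree are its height, which is the time back to the most recent common ancestor (MRCA), and the total length of its branches. For Kingman's coalescent, the evolution of the height was studied by Pfaffelhuber and Wakolbinger \cite{pw}, and that of the length by Pfaffelhuber, Wakolbinger, and Weisshaupt \cite{pww}. Kersting, Schweinsberg, and Wakolbinger \cite{ksw} treated length functionals of evolving beta coalescents.

This paper concerns the Bolthausen-Sznitman coalescent \cite{bs,pit}. This is the Markov chain on partitions of $[n] = \{1,\dots,n\}$, started from singletons, in which any $k \geq 2$ given blocks out of $b$ merge at rate
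$$\lambda_{b,k} = \int_0^1 p^{k-2}(1-p)^{b-k} \, dp.$$
The number of blocks therefore drops from $b$ to $b-k$ at rate
\begin{equation}\label{rates}
\binom{b}{k+1}\lambda_{b,k+1} = \frac{b}{k(k+1)}, \qquad 1 \leq k \leq b-1.
\end{equation}
At a fixed time, the limit law of the height was found by Goldschmidt and Martin \cite{gm}, and that of the length by Drmota, Iksanov, M\"ohle, and R\"osler \cite{dimr}. Schweinsberg \cite{sch} obtained the limits of the corresponding processes, along with a limit theorem for the number of blocks. He handled the height by a generator calculation and a tightness argument. For the other two results he used a coupling with a stable process, controlled jump by jump and then extended from a grid of starting times to all times. Bertoin \cite{ber} gave another proof of the theorem on the number of blocks at a fixed time, noting that tightness would need further work. We know of no other proof of the two theorems on the evolving tree.

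Our aim is to derive all three theorems from one estimate. Let $K_m(t)$ be the number of blocks at time $t$ that meet $[m]$ in a Bolthausen-Sznitman coalescent on $\N$, and let $h(m) = \sum_{j=1}^{m-1} 1/j$. The argument rests on two observations. First, the number of ancestors at time $-t$ of the population at time $-s$ can be realized as $K_m(t)$, where $m$ is chosen so that $K_m(s-) = n$. Second,
$$e^t h(K_m(t)) - h(m)$$
is a martingale in $t$ and also a martingale in $m$. It therefore converges as $m \to \infty$ uniformly on bounded time intervals, and at a polynomial rate. Because $m$ carries the dependence on $s$, the resulting approximation holds at all times $s$ at once. No separate tightness proof is needed.

Several ingredients come from earlier work. The first observation uses the lookdown construction of Donnelly and Kurtz \cite{dk}, in the form of a flow as in Labb\'e \cite{lab}. H\'enard \cite{hen} used the lookdown construction, and the dependence of the height on the sample size, to reprove the limit law of the height at a fixed time. That $h$ is an eigenfunction for the rates (\ref{rates}) is contained in the spectral decomposition of M\"ohle and Pitters \cite{mp}. The closest results to our estimate are those of M\"ohle \cite{moh} and Baur and Bertoin \cite{bb}, who identified the limit of $K_m(t)/m^{e^{-t}}$; see also \cite{km}. In particular, \cite{bb} shows that the logarithm of this limit is a process of Ornstein-Uhlenbeck type. Applying Doob's inequality in each parameter is the method of Cairoli \cite{cai}. From \cite{sch} we take the ideas of building the stable process from the Poisson points that drive the population, and of writing the limit of the length as an integral of that process. What we add is the martingale in two parameters and its use for the evolving population.

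Apart from textbook facts, the only result that we use without proof is the recursive tree construction of \cite{gm}, stated in subsection \ref{treesec}. We now describe the model and state the theorems, which are Theorems 2, 5, and 7 in the arXiv version of \cite{sch}.

\subsection{A population model}

The individuals alive at any time in $\R$ carry the labels $1,\dots,n$. Reproduction events form a Poisson process of rate $n-1$. At each event, a uniformly chosen parent has $k$ offspring with probability $n/((n-1)k(k+1))$, for $1 \leq k \leq n-1$. The offspring replace $k$ of the other individuals, chosen uniformly, and inherit their labels. By (\ref{rates}), each $J \subset [n]$ with $|J| \geq 2$ occurs at rate $\lambda_{n,|J|}$ as the set of labels of the parent and its offspring.

Write $N_n(s,t)$ for the number of ancestors, just before time $s-t$, of the population at time $s$. The height and the length of the tree at time $s$ are
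$$A_n(s) = \inf\{t \geq 0: N_n(s,t) = 1\}, \qquad L_n(s) = \int_0^{\infty} N_n(s,t) {\bf 1}_{\{N_n(s,t) > 1\}} \, dt.$$

\subsection{Time back to the MRCA}

Let $\Xi$ be a Poisson process on $\R^2$ with intensity $ds \times e^{-y} \, dy$, and define the stationary process
$$A(t) = \sup\{y - (s-t): (s,y) \in \Xi, \ s > t\}, \qquad t \in \R.$$

\begin{Theo}\label{MRCAthm}
The processes $(A_n(t) - \log \log n, \, t \geq 0)$ converge in distribution to $(A(t), t \geq 0)$ in the Skorohod topology as $n \to \infty$.
\end{Theo}

\subsection{Total branch length}

Let $\gamma$ be Euler's constant and let $\nu(dx) = x^{-2}{\bf 1}_{\{x < 0\}} \, dx$. Let $S$ be a stable L\'evy process with
\begin{align}\label{chf}
E[e^{i\theta S(t)}] &= \exp\Big(-\frac{\pi t}{2}|\theta| + it\theta \log|\theta|\Big) \nonumber \\
&= \exp\Big(it\theta(1-\gamma) + t\int \big(e^{i\theta x} - 1 - i\theta x {\bf 1}_{\{|x| \leq 1\}}\big) \, \nu(dx)\Big).
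\end{align}
The equality of the two expressions is standard; see \cite[Lemma 14.11]{sato}. A process of Ornstein-Uhlenbeck type generated by $(2-\gamma, 0, \nu, 1)$ is a solution of
\begin{equation}\label{OU}
L(t) = L(0) + Z(t) + t - \int_0^t L(u) \, du,
\end{equation}
where $(Z(t), t \geq 0)$ is a copy of $S$ independent of $L(0)$. It has a unique stationary distribution \cite[Section 17]{sato}.

\begin{Theo}\label{lengththm}
As $n \to \infty$, the processes
$$\bigg(\frac{(\log n)^2}{n}\bigg(L_n\Big(\frac{t}{\log n}\Big) - \frac{n}{\log n} - \frac{n \log\log n}{(\log n)^2}\bigg), \ t \geq 0\bigg)$$
converge in distribution in the Skorohod topology to the stationary process of Ornstein-Uhlenbeck type generated by $(2-\gamma, 0, \nu, 1)$.
\end{Theo}

\subsection{Number of blocks}

\begin{Theo}\label{blockthm}
Let $N_n(t)$ be the number of blocks at time $t$ of a Bolthausen-Sznitman coalescent on $[n]$. As $n \to \infty$, the processes
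$$\bigg(\frac{\log n}{n}\bigg(N_n\Big(\frac{t}{\log n}\Big) - ne^{-t} - \frac{nte^{-t}\log\log n}{\log n}\bigg), \ t \geq 0\bigg)$$
converge in distribution to $(e^{-t}S(t) + e^{-t}t^2/2, \, t \geq 0)$ in the Skorohod topology.
\end{Theo}

Section \ref{mainsec} contains the uniform estimate. Sections \ref{MRCAsec}, \ref{blocksec}, and \ref{lengthsec} deduce Theorems \ref{MRCAthm}, \ref{blockthm}, and \ref{lengththm}. In each case it suffices to prove convergence on $[0,T]$ for every fixed $T > 0$. A quantity is said to be $O_p(\eps_n)$ uniformly over a range of parameters if its largest absolute value over that range, divided by $\eps_n$, is tight. We use $o_p$ in the corresponding way. We also use the elementary bounds
\begin{equation}\label{harm}
\log m \leq h(m), \qquad 0 \leq \log m + \gamma - h(m) \leq 1/m.
\end{equation}

\section{A uniform approximation}\label{mainsec}

\subsection{A Poisson process construction}

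Let $P_p$ be the law of a random subset of $\N$ that contains each integer independently with probability $p$. Define
$$\mu(dy, dI) = y^{-2} \, dy \, P_{y/(1+y)}(dI), \qquad y > 0, \ I \subset \N.$$
The substitution $p = y/(1+y)$ turns $y^{-2} \, dy$ into $p^{-2} \, dp$. Hence
\begin{equation}\label{trace}
\mu(I \cap [b] = J) = \lambda_{b,|J|} \qquad \mbox{for } J \subset [b] \mbox{ with } |J| \geq 2.
\end{equation}
Let $\Psi$ be a Poisson process of points $(u,y,I)$, with $u > 0$, having intensity $du \times \mu$. Let $\tilde\Psi = \Psi - du \times \mu$ be the compensated measure.

For $I \subset \N$ and $b \in \N$, put
$$f_I(b) = b - (|I \cap [b]| - 1)^+.$$
This map fixes $1$, and its increments are $0$ or $1$. For $0 \leq s \leq t$, define $K_m(s,t)$ by starting from $m$ and applying, in chronological order, the maps $f_I$ of the points with $s \leq u \leq t$. Only the finitely many points with $|I \cap [m]| \geq 2$ can have an effect. Write $K_m(t) = K_m(0,t)$ and $K_m(0-) = m$. By construction,
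\begin{equation}\label{flow}
K_m(t) = K_{K_m(s-)}(s,t), \qquad 0 \leq s \leq t.
\end{equation}

These are the block counts in Pitman's Poisson construction \cite{pit}. Start with the singletons of $[m]$, rank blocks by their least elements, and at each point of $\Psi$ merge the blocks whose ranks lie in $I$. By (\ref{trace}), this gives a Bolthausen-Sznitman coalescent. For $j \leq m$, the blocks that meet $[j]$ are those of lowest rank, and at time $t$ there are $K_j(t)$ of them.

\begin{Lemma}\label{lookdown}
For each $n$, the processes $(N_n(-s,t-s), \, 0 \leq s \leq t)$ and $(K_n(s,t), \, 0 \leq s \leq t)$ have the same law.
\end{Lemma}

\begin{proof}
Let $-u_1 > -u_2 > \cdots$ be the times of the reproduction events before time $0$. Let $J_i$ be the set of labels of the parent and offspring at time $-u_i$. We rank the individuals from $1$ to $n$, working backwards from time $0$, when ranks equal labels. Ranks do not change between events. Given the ranking just after an event, define the ranking just before it as follows. The survivors come first, ordered by the least rank held after the event by themselves or their offspring. Those who are killed come last, in the order of their labels.

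Let $I_i$ be the set of ranks of the parent and offspring just after time $-u_i$. Then $I_i$ is the image of $J_i$ under a permutation of $[n]$ determined by events $1, \dots, i-1$. The set $J_i$ is independent of those events and of all the event times, and its law is invariant under permutations. So $(u_i, I_i)_{i \geq 1}$ has the same law as $(u_i, J_i)_{i \geq 1}$. By (\ref{trace}), this is the law of the points $(u, I \cap [n])$ coming from $\Psi$ for which $|I \cap [n]| \geq 2$.

The ancestors just before time $-u_i$ of the individuals with ranks $1, \dots, b$ just after that time are exactly those with ranks $1, \dots, f_{I_i}(b)$. Therefore $N_n(-s,t-s)$ is obtained from $n$ by applying in order the maps $f_{I_i}$ with $s \leq u_i \leq t$.
\end{proof}

\subsection{Random recursive trees}\label{treesec}

Build a tree on $[m]$ with root $1$ by joining each $j \geq 2$ to an independent uniform parent in $[j-1]$. Give the edges independent exponential clocks of mean one. Initially each vertex holds its own label. When the clock of an edge still attached to the root rings, remove the subtree below that edge and pass all its labels to the vertex above the edge. Goldschmidt and Martin \cite[Proposition 2.2]{gm} showed that the sets of labels held by the remaining vertices form a Bolthausen-Sznitman coalescent on $[m]$.

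Each remaining vertex is the least label that it holds. So, jointly in $m$ and $t$, the variables $K_m(t)$ are distributed as the numbers of vertices in $[m]$ still attached to the root at time $t$. This has two consequences.

First, vertex $m+1$ is attached at time $t$ exactly when its parent is attached and its own clock has not rung. Thus $K_{m+1}(t) - K_m(t)$, which is $0$ or $1$, satisfies
\begin{equation}\label{urn}
P\big(K_{m+1}(t) - K_m(t) = 1 \,\big|\, K_1(t), \dots, K_m(t)\big) = \frac{e^{-t}K_m(t)}{m}.
\end{equation}
In particular,
\begin{equation}\label{mean}
E[K_n(t)] = \prod_{m=1}^{n-1}\Big(1 + \frac{e^{-t}}{m}\Big) \leq \exp\big(e^{-t}h(n)\big).
\end{equation}

Second, the root is isolated once the clocks of all its edges have rung. Thus the heights $H_m = \inf\{t: K_m(t) = 1\}$ satisfy
\begin{equation}\label{heights}
(H_m)_{m \geq 2} \stackrel{d}{=} \Big(\max_{2 \leq j \leq m} \xi_j\Big)_{m \geq 2},
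\end{equation}
where the $\xi_j$ are independent, and $\xi_j$ is exponential of mean one with probability $1/(j-1)$ and is zero otherwise.

\subsection{A martingale in two parameters}

Define
$$M_m(t) = e^t h(K_m(t)) - h(m), \qquad M(t) = -\int_{u \leq t} e^u \log(1+y) \, d\tilde\Psi.$$
Since $\int_0^{\infty} (\log(1+y))^2 y^{-2} \, dy < \infty$, the process $M$ is a square integrable martingale, which we take to be c\`adl\`ag. Set $M_m(0-) = M(0-) = 0$.

\begin{Prop}\label{key}
Fix $T > 0$ and let $\alpha = e^{-T}$. Then $K_m(T) \to \infty$ almost surely as $m \to \infty$, and there is a constant $C$, depending only on $T$, such that for all $n$,
$$E\Big[\sup_{m \geq n} \, \sup_{0 \leq t \leq T} |M_m(t) - M(t)|^2\Big] \leq Cn^{-\alpha/2}.$$
\end{Prop}

\begin{proof}
We first vary $t$. By (\ref{rates}), the number of blocks jumps from $b$ into $[j]$, for $j < b$, at rate
$$\sum_{k=b-j}^{b-1} \frac{b}{k(k+1)} = \frac{j}{b-j}.$$
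Each such jump removes the term $1/j$ from the sum defining $h(b)$. So, writing $\Delta(b,I) = h(f_I(b)) - h(b)$, we have
$$\int \Delta(b,I) \, d\mu = -\sum_{j=1}^{b-1} \frac{1}{j} \cdot \frac{j}{b-j} = -h(b).$$
It follows that $M_m$ is a martingale in the filtration of $\Psi$, namely
\begin{equation}\label{stochint}
M_m(t) = \int_{u \leq t} e^u \Delta(K_m(u-), I) \, d\tilde\Psi.
\end{equation}

We next vary $m$. Write $K_m = K_m(T)$. By (\ref{urn}), given $K_1, \dots, K_m$, the increment $h(K_{m+1}) - h(K_m)$ equals $1/K_m$ with probability $\alpha K_m/m$ and is zero otherwise. Its conditional mean is $\alpha/m = \alpha(h(m+1) - h(m))$. Hence $(M_m(T))_{m \geq 1}$ is a martingale, and
$$E\big[(M_{m+1}(T) - M_m(T))^2\big] \leq \frac{1}{\alpha m} E\Big[\frac{1}{K_m}\Big].$$
By (\ref{urn}) again,
$$E\Big[\frac{1}{K_{m+1}}\Big] = E\Big[\frac{1}{K_m} - \frac{\alpha}{m(K_m+1)}\Big] \leq \Big(1 - \frac{\alpha}{2m}\Big) E\Big[\frac{1}{K_m}\Big],$$
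so $E[1/K_m] \leq e^{-\alpha h(m)/2} \leq m^{-\alpha/2}$. As $K_m$ is nondecreasing in $m$, it tends to infinity almost surely. Moreover, $M_m(T)$ converges almost surely and in $L^2$ to a limit $M_{\infty}$, with
\begin{equation}\label{L2}
E\big[(M_{\infty} - M_n(T))^2\big] \leq \frac{1}{\alpha}\sum_{m \geq n} m^{-1-\alpha/2}.
\end{equation}

To identify the limit, note that by the isometry for compensated Poisson integrals, the integrands in (\ref{stochint}) form a Cauchy sequence in $L^2(P \times du \times \mu)$ on $\{u \leq T\}$. By the law of large numbers, $f_I(b)/b \to 1/(1+y)$ as $b \to \infty$ for $\mu$-almost every $(y,I)$, and then $\Delta(b,I) \to -\log(1+y)$. Since $K_m(u-) \geq K_m(T) \to \infty$, the integrands converge almost everywhere, and hence in $L^2$, to $-e^u\log(1+y)$. Thus $M_{\infty} = M(T)$.

Finally, $\max_{n \leq m \leq n'} |M_m(t) - M(t)|$ is a submartingale in $t$. Apply Doob's $L^2$ inequality in $t$, let $n' \to \infty$, and then apply Doob's inequality in $m$. This gives
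\begin{align*}
E\Big[\sup_{m \geq n} \, \sup_{t \leq T} |M_m(t) - M(t)|^2\Big] &\leq 4E\Big[\sup_{m \geq n} |M_m(T) - M_{\infty}|^2\Big] \\
&\leq 16E\Big[\sup_{m \geq n} |M_m(T) - M_n(T)|^2\Big] \leq 64E\big[(M_{\infty} - M_n(T))^2\big].
\end{align*}
The result follows from (\ref{L2}).
\end{proof}

We now transfer this estimate to the evolving population. Almost surely, for every $s \geq 0$, the sequence $m \mapsto K_m(s-)$ climbs from $1$ to infinity in steps of $0$ or $1$. We may therefore define
$$m_n(s) = \min\{m: K_m(s-) = n\}.$$
This is at least $n$, and it is nondecreasing and left continuous in $s$. With $m = m_n(s)$, equation (\ref{flow}) gives
\begin{equation}\label{transfer}
K_n(s,t) = K_m(t) \qquad \mbox{for all } t \geq s,
\end{equation}
and so $e^t h(K_n(s,t)) - e^s h(n) = M_m(t) - M_m(s-)$. Proposition \ref{key} covers all $m \geq n$ at once. Therefore, uniformly in $0 \leq s \leq t \leq T$,
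\begin{equation}\label{main}
e^t h(K_n(s,t)) - e^s h(n) = M(t) - M(s-) + O_p(n^{-\alpha/4}).
\end{equation}
In the same way, $h(m_n(s)) = e^s h(n) - M_{m_n(s)}(s-)$. Together with (\ref{harm}), this shows that uniformly in $0 \leq s \leq T$,
\begin{equation}\label{index}
\log m_n(s) = e^s \log n + O_p(1).
\end{equation}

\section{Proof of Theorem \ref{MRCAthm}}\label{MRCAsec}

Put $F(t) = A(t) - t$. The map $(s,y) \mapsto (v,x) = (e^{-s}, y-s)$ takes $\Xi$ to a Poisson process $\Xi'$ on $(0,\infty) \times \R$ with intensity $dv \times e^{-x} \, dx$, and
$$F(t) = \sup\{x: (v,x) \in \Xi', \ v < e^{-t}\}.$$
Thus $F$ is a right continuous step function. It has finitely many jumps in each bounded interval, and almost surely no jump at any given time. The next lemma is a version of the standard embedding of maxima in an extremal process.

\begin{Lemma}\label{embed}
On an enlarged probability space, $\Xi$ can be constructed so that almost surely $H_m = F(-\log\log(m-1))$ for all sufficiently large $m$.
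\end{Lemma}

\begin{proof}
The points of $\Xi'$ with $x > 0$ form a Poisson process of rate one in $v$, with independent marks $x$ that are exponential of mean one. For $j \geq 3$, the interval $B_j = [\log(j-2), \log(j-1))$ contains such a point with probability $1/(j-1)$. Let $\xi_j$ be the mark of the first one, or zero if there is none. Let $\xi_2$ be an independent exponential variable of mean one. These variables are distributed as in (\ref{heights}), so we may arrange that $H_m = \max_{2 \leq j \leq m} \xi_j$ for all $m$.

The squared lengths of the $B_j$ are summable, so only finitely many $B_j$ contain more than one of these points. The marks are unbounded, so neither $\xi_2$ nor the finitely many omitted marks affect the maximum when $m$ is large. For such $m$ we have $H_m = \sup\{x: (v,x) \in \Xi', \ v < \log(m-1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MRCAthm}]
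By stationarity of the population, Lemma \ref{lookdown}, and (\ref{transfer}), we may assume that
$$A_n(t) = H_{m_n(T-t)} - (T-t), \qquad 0 \leq t \leq T.$$
Let $c_n = T + \log\log n$, and define
$$F_n(t) = F(t - c_n) - c_n, \qquad \varphi_n(t) = c_n - \log\log\big(m_n(T-t) - 1\big).$$
Because $m_n(T-t) \geq n$, Lemma \ref{embed} shows that with probability tending to one,
$$A_n(t) - \log\log n = F_n(\varphi_n(t)) + t \qquad \mbox{for all } t \in [0,T].$$
On the other hand, $F_n(t) + t = A(t - c_n)$, which as a process has the law of $A$. It remains to remove the time change $\varphi_n$.

This time change is nondecreasing and right continuous. By (\ref{index}), $\varphi_n(t) = t + o_p(1)$ uniformly on $[0,T]$. Let $0 < \eps < 1/2$. Suppose that $|\varphi_n(t) - t| \leq \eps$ on $[0,T]$, and that the jump times of $F_n$ in $[-1,T+1]$ are more than $2\eps$ from each other and from $0$ and $T$. Then $F_n \circ \varphi_n$ runs through the same values on $[0,T]$ as $F_n$, with each jump time moved by at most $\eps$. Hence the Skorohod distance between $F_n(\varphi_n(t)) + t$ and $F_n(t) + t$ is at most $2\eps$. Since the law of $F_n$ does not depend on $n$, the probability of our two suppositions tends to one as $n \to \infty$ and then $\eps \to 0$.
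\end{proof}

\section{Proof of Theorem \ref{blockthm}}\label{blocksec}

\subsection{The stable process}

By (\ref{chf}), we can construct $S$ from $\Psi$ by setting
$$S(t) = (1-\gamma)t - \int_{u \leq t, \, y \leq 1} y \, d\tilde\Psi - \int_{u \leq t, \, y > 1} y \, d\Psi, \qquad S(0-) = 0.$$
We will need the crude bound
\begin{equation}\label{growth}
\sup_{t \geq 0} \frac{|S(t)|}{1+t^2} < \infty \qquad \mbox{almost surely}.
\end{equation}
To see this, note that the compensated integral is $o(t)$ by the law of large numbers. The last integral is at most $(1+t^2)\int_{y > 1} y(1+u^2)^{-1} \, d\Psi$. This Poisson sum is finite because $\int_0^{\infty}\int_1^{\infty} \min\{1, y/(1+u^2)\} \, y^{-2} \, dy \, du < \infty$.

\begin{Lemma}\label{stable}
As $\delta \to 0$, we have $M(t) = S(t) + \gamma t + O_p(\delta^{3/2})$ uniformly in $0 \leq t \leq \delta$.
\end{Lemma}

\begin{proof}
An antiderivative of $y^{-2}\log(1+y)$ is $\log y - (1+1/y)\log(1+y)$, from which
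$$\int_0^{\infty} \big(\log(1+y) - y{\bf 1}_{\{y \leq 1\}}\big) y^{-2} \, dy = 1.$$
Subtracting the definitions of $M$ and $S$ therefore gives
$$M(t) - S(t) - \gamma t = \int_{u \leq t} \big(y - \log(1+y)\big) \, d\Psi - \int_{u \leq t} (e^u - 1)\log(1+y) \, d\tilde\Psi.$$
For $t \leq \delta$, the first term lies between $0$ and $\int_{u \leq \delta} y^2 \, d\Psi$. The map $(u,y) \mapsto (\delta u, \delta y)$ preserves $du \times y^{-2} \, dy$, so this bound has the law of $\delta^2\int_{u \leq 1} y^2 \, d\Psi$, which is finite almost surely. The second term is a martingale with variance $O(\delta^3)$ at time $\delta$, so Doob's inequality completes the proof.
\end{proof}

\subsection{Expansion of the number of ancestors}

From now on, let
$$\ell = \log n, \qquad r = 3\log\ell, \qquad S_n(t) = \ell S(t/\ell) - t\log\ell.$$
By the first line of (\ref{chf}), the process $S_n$ has the same law as $S$. Theorem \ref{blockthm} is the case $a = 0$ of the following result. The uniformity in $a$ will give Theorem \ref{lengththm}.

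\begin{Prop}\label{expansion}
Uniformly over $a, t \geq 0$ with $a + t \leq r$,
$$\frac{\ell}{n} K_n\Big(\frac{a}{\ell}, \frac{a+t}{\ell}\Big) = e^{-t}\Big(\ell + t\log\ell + \frac{t^2}{2} + S_n(a+t) - S_n(a-) + O_p(\ell^{-1/3})\Big).$$
\end{Prop}

\begin{proof}
Write $K = K_n(a/\ell, (a+t)/\ell)$ and $D = S_n(a+t) - S_n(a-)$. All error terms below are uniform in $a$ and $t$. By (\ref{growth}), $D = O_p(r^2)$. Equation (\ref{main}) with $T = 1$ and Lemma \ref{stable} with $\delta = r/\ell$ give
$$h(K) = e^{-t/\ell}h(n) + e^{-(a+t)/\ell} \, \frac{D + t\log\ell + \gamma t}{\ell} + O_p(\ell^{-4/3}).$$
Replacing the factor $e^{-(a+t)/\ell}$ by $1$ costs $O_p(r^3/\ell^2)$. By (\ref{harm}),
$$e^{-t/\ell}h(n) = \ell + \gamma - t - \frac{\gamma t}{\ell} + \frac{t^2}{2\ell} + O\Big(\frac{r^3}{\ell^2}\Big).$$
The terms $\gamma t/\ell$ cancel, leaving
$$h(K) - \gamma = \ell - t + \frac{t\log\ell + t^2/2 + D}{\ell} + O_p(\ell^{-4/3}).$$
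The fraction on the right is $O_p(r^2/\ell)$. In particular, with probability tending to one, $K \geq \sqrt{n}$ throughout the range of $a$ and $t$. By (\ref{harm}), we may then replace the left side by $\log K$. Exponentiating, and using $(r^2/\ell)^2 = O(\ell^{-4/3})$, we obtain
$$K = ne^{-t}\Big(1 + \frac{t\log\ell + t^2/2 + D}{\ell} + O_p(\ell^{-4/3})\Big),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blockthm}]
Take $N_n(t) = K_n(t)$. By Proposition \ref{expansion} with $a = 0$, the process in the theorem differs from $e^{-t}S_n(t) + e^{-t}t^2/2$ by $O_p(\ell^{-1/3})$, uniformly on $[0,T]$. The latter process has the law of the asserted limit.
\end{proof}

\section{Proof of Theorem \ref{lengththm}}\label{lengthsec}

Fix $T > 0$. For a c\`adl\`ag function $g$ on $[0,\infty)$ of polynomial growth, with $g(0-) = 0$, define
$$\Lambda g(s) = 1 + \int_0^{\infty} e^{-t}\big(g(T-s+t) - g((T-s)-)\big) \, dt, \qquad 0 \leq s \leq T.$$
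We first identify $\Lambda S$, and then show that the rescaled length is close to $\Lambda S_n$.

\begin{Lemma}\label{OUlem}
On $[0,T]$, the process $L = \Lambda S$ is the stationary process of Ornstein-Uhlenbeck type generated by $(2-\gamma, 0, \nu, 1)$.
\end{Lemma}

\begin{proof}
Let $Z(s) = S(T) - S((T-s)-)$ for $-\infty < s \leq T$. This process is c\`adl\`ag, its increments are independent and distributed as those of $S$, and $Z(0) = 0$ almost surely. We have
$$L(s) = 1 + \int_0^{\infty} e^{-t}\big(Z(s) - Z(s-t)\big) \, dt = 1 + Z(s) - Y(s), \qquad Y(s) = \int_{-\infty}^s e^{u-s}Z(u) \, du.$$
The first expression shows that $L$ is stationary and that $L(0)$ is independent of $(Z(s), 0 \leq s \leq T)$. The function $Y$ is absolutely continuous, with $Y' = Z - Y = L - 1$ almost everywhere. Hence $L(s) - L(0) = Z(s) - \int_0^s (L(u) - 1) \, du$, which is (\ref{OU}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lengththm}]
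Let $\tilde K_n = K_n{\bf 1}_{\{K_n > 1\}}$, and for $s \in [0,T]$ write $a = T - s$. By stationarity of the population and Lemma \ref{lookdown}, we may assume that
\begin{equation}\label{lengthint}
\frac{\ell^2}{n} L_n\Big(\frac{s}{\ell}\Big) = \frac{\ell}{n}\int_0^{\infty} \tilde K_n\Big(\frac{a}{\ell}, \frac{a+t}{\ell}\Big) \, dt, \qquad 0 \leq s \leq T.
\end{equation}
Take $n$ so large that $r > T$, and split the integral at $t = r - a$.

Consider first the part with $t > r - a$. The maps $f_I$ are nondecreasing and satisfy $f_I(b) \leq b$, so $K_n(a/\ell, u) \leq K_n(T/\ell, u)$ for $u \geq T/\ell$. Also $\tilde K_n \leq 2(K_n - 1)$. So, for every $s \in [0,T]$, this part of (\ref{lengthint}) is at most
$$R_n = \frac{2\ell^2}{n}\int_{r/\ell}^{\infty} \big(K_n(T/\ell, u) - 1\big) \, du.$$
Now $K_n(T/\ell, T/\ell + u)$ has the law of $K_n(u)$. Using (\ref{mean}) and the inequality $e^x - 1 \leq xe^x$, we get
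$$E[R_n] \leq \frac{2\ell^2}{n}\int_{(r-T)/\ell}^{\infty} e^{-u}h(n)\exp\big(e^{-u}h(n)\big) \, du \leq \frac{2\ell^2}{n}\exp\big(e^{-(r-T)/\ell}h(n)\big).$$
The last exponent is $\ell - r + O(1)$. Thus $E[R_n] = O(\ell^2e^{-r}) = O(1/\ell)$.

Consider next the part with $t \leq r - a$. With probability tending to one, $\tilde K_n = K_n$ throughout this range, since we saw in the proof of Proposition \ref{expansion} that $K_n \geq \sqrt{n}$ there. By that proposition, this part of (\ref{lengthint}) equals
$$\int_0^{r-a} e^{-t}\Big(\ell + t\log\ell + \frac{t^2}{2} + S_n(a+t) - S_n(a-)\Big) \, dt + O_p(\ell^{-1/3}),$$
uniformly in $a \in [0,T]$. By (\ref{growth}), the expression in parentheses is $O_p(\ell + t^2)$, uniformly in $a \in [0,T]$ and $t \geq 0$. Extending the integral to infinity therefore changes it by $O_p(\ell e^{-r}) = o_p(1)$. The first three terms then integrate to $\ell + \log\ell + 1$.

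Combining the two parts, we conclude that
$$\sup_{0 \leq s \leq T} \bigg|\frac{\ell^2}{n} L_n\Big(\frac{s}{\ell}\Big) - \ell - \log\ell - \Lambda S_n(s)\bigg| \to 0 \qquad \mbox{in probability}.$$
The first three terms inside the absolute value form the process in the theorem. Since $\Lambda S_n$ has the law of $\Lambda S$ for every $n$, Lemma \ref{OUlem} completes the proof.
\end{proof}

\end{document}
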